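\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{con}{Conjecture}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title{A short proof of Langley's special case of a conjecture of Hellerstein, Shen and Williamson}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Langley's classification of the real meromorphic functions $f$ such that $f$ and $f'$ have only real zeros and poles and $f''/f$ has no zeros. The proof also supplies a family of rational functions missing from the original list.\\
Keywords: meromorphic function, non-real zeros.
MSC 2020: 30D20, 30D35.
\end{abstract}

\section{Introduction}

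A meromorphic function in the plane is real if it maps $\R$ into $\R\cup\{\infty\}$. Wiman's conjecture, settled in \cite{BEL,LeO,SS}, asserts that a real entire function $f$ lies in the Laguerre-P\'olya class whenever $ff''$ has only real zeros. Hellerstein, Shen and Williamson proposed a counterpart for functions with poles.

\begin{con}[\cite{HSW}]
Suppose that a real transcendental meromorphic function $f$ has poles, all simple, and that $f$, $f'$ and $f''$ have no non-real zeros or poles. Then $f(z)=A\tan(az+b)+Bz+C$ with real constants $a,b,A,B,C$.
\end{con}

Cases in which $f'$ omits a value are treated in \cite{HSW,HR}, and the case of infinitely many simple interlaced zeros and poles in \cite{La2}, where further references may be found. Langley \cite{La} dealt with the case in which $f''/f$ has no zeros, allowing multiple poles and rational $f$. The subject of this paper is his result, in the following corrected form.

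\begin{thm}\label{thm1}
Let $f$ be a real meromorphic function in the plane. Assume that all zeros and poles of $f$ and $f'$ are real and that $f''/f$ has no zeros in $\C$. Then, for suitable $\alpha_1,\alpha_2,\alpha_3\in\R$ with $\alpha_1\alpha_2\ne0$, the function $\alpha_1f(\alpha_2z+\alpha_3)$ is one of the following. Here $n$ is a positive integer and
\[
H_n(w)=\frac{d^n}{dw^n}\left((w-1)^{n-1}(w+1)^{n+1}\right).
\]
(i) $\sin z$;\\
(ii) $e^z$;\\
(iii) $\tan z$;\\
(iv) $f_4(z)=\sum_{k=0}^\infty z^{k+1}/(k!(k+1)!)$, which solves
\begin{equation}\label{de1}
zy''=y;
\end{equation}
(v) $F_1(z)=z^Q$ with $Q\in\Z\setminus\{0,1\}$;\\
(vi) $F_2(z)=(d/dz)^{n-2}\left(z^{n-1}(z-1)^{n-1}\right)$ with $n\ge2$, which solves
\begin{equation}\label{de2}
z(z-1)y''=n(n-1)y;
\end{equation}
(vii) $F_3(z)=(z-K)H_n\left(\frac{K+1}{K-1}-\frac{2K}{(K-1)z}\right)$ with $K\in\R\setminus\{0,1\}$, which solves
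\begin{equation}\label{de3}
z^2(z-1)(z-K)y''=Kn(n+1)y;
\end{equation}
(viii) $F_4(z)=H_n(1-2/z)$, which solves
\begin{equation}\label{de4}
z^2(z-1)y''=-n(n+1)y;
\end{equation}
(ix) $F_5(z)=(z-1)^{n+1}/z^n$, which solves (\ref{de3}) with $K=1$.
\end{thm}

The hypotheses are exactly those of \cite[Theorem 1.1]{La}, but only (i) to (viii) are listed there. The statement is false without (ix). Indeed,
\begin{equation}\label{F5}
\frac{F_5'(z)}{F_5(z)}=\frac{z+n}{z(z-1)},\qquad
\frac{F_5''(z)}{F_5(z)}=\frac{n(n+1)}{z^2(z-1)^2},
\end{equation}
so $F_5$ satisfies the hypotheses, and $F_5/F_5''$ has two double zeros, whereas $F_j/F_j''$ has at most one for $j\le4$. The omission arises in \cite[Lemma 4.4(ii)]{La}, which uses the principle that an attracting fixpoint of the Newton function $z-f/f'$ attracts a singular value. This fails for M\"obius maps, and the Newton function of $F_5$ is $(n+1)z/(z+n)$. The list of transcendental functions is unaffected.

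The proof in \cite{La} rests on a detailed study of the Newton function: its iterates, its asymptotic values, and the pre-images of the two half-planes. None of this is needed below, and nor are normal families, Wiman-Valiron theory or the Phragm\'en-Lindel\"of principle. The starting point is instead that each of $f'/f$ and $f''/f'$ has a pole between any two of its zeros. Each is therefore a self-map of the upper half-plane (or a constant) divided by an entire function, and comparing the two quotients along rays settles the transcendental case. The rational case reduces to counting on the real line. Only textbook results are assumed.

Several ingredients come from earlier work. The factorisation is that of Levin and Ostrovskii \cite{LeO}, and comparing factorisations of $f'/f$ and $f''/f'$ goes back, for entire functions, to Hellerstein and Williamson \cite{HW}. Lemmas \ref{lemgrowth} and \ref{lemproduct} are unit disc versions of arguments given in \cite{BEL,LeO} for the Tsuji characteristic. From \cite{La} are taken the substitution in Lemma \ref{lemsolutions}, the ideas of exploiting rapid growth on the imaginary axis and the integrality of residues, and the final passage from the rationality of $ff'/f''$ to a Riccati equation. All of these steps are proved here.

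\section{Preliminaries and examples}

\begin{lem}\label{lemlocal}
Let $E$ be entire and let $y\not\equiv0$ be a meromorphic solution of $Ey''=y$, with $y(z)\sim c(z-a)^k$ as $z\to a$, where $c\ne0$. If $k\ne0,1$ then
\begin{equation}\label{local}
E(z)\sim\frac{(z-a)^2}{k(k-1)}\quad\hbox{as $z\to a$.}
\end{equation}
If $k=0$ then neither $E$ nor $y''$ vanishes at $a$. If $k=1$ then exactly one of them does, and its zero is simple. Moreover, if $E$ has a simple zero then all meromorphic solutions are constant multiples of $y$.
\end{lem}

\begin{proof}
The local assertions follow on comparing leading terms. They show that every meromorphic solution vanishes at a simple zero of $E$. Hence so does the Wronskian of two such solutions, which is constant.
\end{proof}

\begin{lem}\label{lemsolutions}
The functions $f_4,F_2,F_3,F_4,F_5$ solve the equations stated in Theorem \ref{thm1}.
\end{lem}

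\begin{proof}
For $f_4$ differentiate termwise, and for $F_5$ use (\ref{F5}). Next, $u=(z^2-z)^{n-1}$ satisfies $(z^2-z)u'=(n-1)(2z-1)u$, and $n-1$ differentiations give (\ref{de2}) for $F_2=u^{(n-2)}$.

Similarly, $u=(w-1)^{n-1}(w+1)^{n+1}$ satisfies $(w^2-1)u'=(2nw-2)u$, and $n+1$ differentiations give
\[
(w^2-1)H_n''+2(w+1)H_n'=n(n+1)H_n .
\]
Thus $Y=(w-1)H_n$ solves $(w^2-1)Y''=n(n+1)Y$. If $w=A-B/z$ with $B\ne0$, then $y(z)=zY(w)$ has $y''(z)=B^2z^{-3}Y''(w)$, so that
\[
z^2\bigl((A-1)z-B\bigr)\bigl((A+1)z-B\bigr)y''=B^2n(n+1)y .
\]
For $A=(K+1)/(K-1)$ and $B=2K/(K-1)$ this is (\ref{de3}), with $y=2F_3/(K-1)$. For $A=1$ and $B=2$ it is (\ref{de4}), with $y=-2F_4$.
\end{proof}

\section{Lemmas needed for the proof of Theorem \ref{thm1}}

Throughout, $t$ is real, estimates at the point $it$ refer to $t\to+\infty$, and arguments along the imaginary axis are chosen continuously.

Let $\mathcal R$ be the class of real meromorphic functions $\psi\not\equiv0$ in the plane with $\im\psi\ge0$ on the upper half-plane $H^+$. The Schwarz-Pick lemma and symmetry give $|\psi'(z)|\le|\im\psi(z)|/|\im z|$ off the real axis. Hence
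\begin{equation}\label{pick}
\frac{\psi'(z)}{\psi(z)}=O\left(\frac1{|z|}\right),\qquad \log|\psi(z)|=O(\log|z|)
\end{equation}
as $z\to\infty$ on any non-real ray from $0$. Chebotarev's theorem \cite[Ch.~VII]{Le} states that if $\psi\in\mathcal R$ and $\psi(0)\ne\infty$ then $\psi$ has an expansion
\begin{equation}\label{pf}
\alpha z+\beta+\sum_k m_k\left(\frac1{z-x_k}+\frac1{x_k}\right),
\qquad \alpha,\beta,m_k,x_k\in\R,\quad \sum_k\frac{|m_k|}{x_k^2}<\infty,
\end{equation}
with all $m_k<0$. Expansions (\ref{pf}) will also be used with non-zero residues $m_k$ of either sign. The poles $x_k$, of which there may be finitely or infinitely many, are always arranged in increasing order.

\subsection{Growth estimates}

For $g$ meromorphic on $H^+$, let $m(r,g)$ and $T(r,g)$, $0<r<1$, be the Nevanlinna functions of $g$ regarded as a function of $\zeta=(z-i)/(z+i)$ in the unit disc. Let $\mathcal N$ be the class of $g$ with
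\[
T(r,g)=O\left(\log\frac1{1-r}\right)\quad\hbox{as $r\to1$.}
\]
By the first fundamental theorem $\mathcal N$ is a field. It contains each $\psi\in\mathcal R$, since $1/(\psi+i)$ is bounded on $H^+$.

For non-constant $g$, the lemma of the logarithmic derivative \cite[Ch.~2]{Hay} gives
\begin{equation}\label{lld}
m(r,g'/g)=O\left(\log^+T(r,g)+\log\frac1{1-r}\right)
\end{equation}
as $r\to1$ outside a set on which $dr/(1-r)$ has finite integral. Here the derivative may be, and will be, taken with respect to $z$, because $d\zeta/dz=2i/(z+i)^2$ is bounded on $H^+$.

\begin{lem}\label{lemgrowth}
If $h$ is analytic on $H^+$, and $h$ and $h'-1$ have no zeros there, then $h,h'\in\mathcal N$.
\end{lem}

\begin{proof}
Since $z\in\mathcal N$, assume that $h''\not\equiv0$. Write $\sigma(r)$ for any term bounded as in (\ref{lld}) with $g=h$. Then $T(r,h')\le T(r,h)+\sigma(r)$. Applying (\ref{lld}) to $h$, $h'$ and $h'-1$ shows that the analytic functions $h'/h$, $h''/h$ and $h''/(h'-1)$ all have characteristic $\sigma(r)$. Milloux's identity
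\[
\frac1h=\frac{h'}h-\frac{h''}h\cdot\frac{h'-1}{h''}
\]
and the first fundamental theorem now give $T(r,h)=\sigma(r)$. This yields the required bounds outside the exceptional set. They extend to all $r$ near $1$, because $T$ is non-decreasing and the interval $[r,(1+r)/2]$ eventually contains a non-exceptional point.
\end{proof}

\begin{lem}\label{lemproduct}
Let $\phi\in\mathcal N$ be a real entire function with only real zeros and with $\phi(0)\ne0$.\\
(a) If $\phi$ has finitely many zeros then $\phi(z)=e^{bz}q(z)$, with $b\in\R$ and $q$ a real polynomial.\\
(b) If $\phi$ has infinitely many zeros then
\[
\frac{\log|\phi(it)|}{\log t}\to+\infty,\qquad t\im\frac{\phi'(it)}{\phi(it)}\to-\infty .
\]
(c) In either case $\phi'/\phi$ has an expansion (\ref{pf}), and $|\phi(z)\phi(-z)|\ge\phi(0)^2$ for $\arg z=\pi/4$.
\end{lem}

\begin{proof}
Since $\int_0^1m(r,\phi)\,dr<\infty$, the function $\log^+|\phi|$ is integrable with respect to area on $|\zeta|<1$. Equivalently, $|z+i|^{-4}\log^+|\phi(z)|$ is integrable on $H^+$. By symmetry, the plane characteristic $T_{\C}$ satisfies
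\[
\int_1^\infty T_{\C}(R,\phi)\,\frac{dR}{R^3}<\infty .
\]
Hence $T_{\C}(R,\phi)=o(R^2)$, and the zeros $a_k$, repeated according to multiplicity, satisfy $\sum a_k^{-2}<\infty$. Under these conditions the Hadamard factorisation \cite[Ch.~1]{Hay} is
\[
\phi(z)=\phi(0)e^{cz}\prod_k\left(1-\frac z{a_k}\right)e^{z/a_k},\qquad c=\frac{\phi'(0)}{\phi(0)}\in\R .
\]
This gives (a) and the expansion in (c). The rest follows from the formulas
\[
\left|\frac{\phi(it)}{\phi(0)}\right|^2=\prod_k\left(1+\frac{t^2}{a_k^2}\right),\qquad
t\im\frac{\phi'(it)}{\phi(it)}=-\sum_k\frac{t^2}{a_k^2+t^2}
\]
and $\phi(z)\phi(-z)=\phi(0)^2\prod_k(1-z^2/a_k^2)$.
\end{proof}

\subsection{The Levin-Ostrovskii factorisation}

\begin{lem}\label{lemfactor}
Let $G$ be a real meromorphic function with $G(0)\ne0,\infty$. Assume that its zeros and poles are real and simple, and that there is a pole between any two zeros. Then $G=\psi/\phi$, where $\psi\in\mathcal R$ and $\phi$ is a real entire function, all of whose zeros are poles of $G$. If $\phi$ is a polynomial then $G$ has an expansion (\ref{pf}) in which the $m_k$ change sign only finitely often.
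\end{lem}

\begin{proof}
For each zero $v$ of $G$ let $u$ be the nearest pole to the left of $v$, and form the factor
\[
\left|\frac uv\right|\frac{z-v}{z-u}.
\]
If there is no such pole, take $u=-\infty$ and the factor $z-v$. The intervals $(u,v)$ are disjoint, so $\sum|1/u-1/v|<\infty$ and all but finitely many factors equal $(1-z/v)/(1-z/u)$. Hence the product $\psi$ of the factors converges, an empty product being $1$. At $z\in H^+$ the argument of each factor is the angle subtended by $(u,v)$, and these angles have sum at most $\pi$. Thus $\psi\in\mathcal R$, and $\phi=\psi/G$ is entire. Its zeros are simple, and are those poles of $G$ which are not poles of $\psi$.

Suppose that $\phi$ is a polynomial. If a function $U$ has the form (\ref{pf}) and is finite at $a\in\R\setminus\{0\}$, then
\[
\frac{U(z)}{z-a}=\frac{U(a)}{z-a}+\alpha+\sum_k\frac{m_k}{(x_k-a)(z-x_k)}
\]
can again be written in the form (\ref{pf}). Dividing $\psi$ by the linear factors of $\phi$ in turn gives the expansion of $G$. The residues of $\psi$ are negative and $\phi$ changes sign finitely often, which proves the last assertion.
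\end{proof}

\subsection{A criterion for rationality}

\begin{lem}\label{lemrational}
Let $g$ be a real meromorphic function such that $G=g'/g$ has an expansion (\ref{pf}) in which the $m_k$ change sign only finitely often. If $G(it)=O(1/t)$ and $\arg g(it)=O(1)$, then $g$ is rational.
\end{lem}

\begin{proof}
The $m_k$ are non-zero integers, and
\[
\frac{\im G(it)}t=\alpha-\sum_k\frac{m_k}{x_k^2+t^2},\qquad
\re G(it)=\beta+\sum_k\frac{m_k}{x_k}\cdot\frac{t^2}{x_k^2+t^2}.
\]
Letting $t\to+\infty$ shows that $\alpha=0$. With finitely many exceptions, either the $m_k$ all have the same sign or the $m_k/x_k$ do.

In the first case $\sum m_kt^2/(x_k^2+t^2)=-t\im G(it)$ is bounded, so $\sum|m_k|<\infty$ by monotone convergence. In the second case monotone convergence gives $\sum m_k/x_k=-\beta$, and so
\[
\frac d{dt}\arg g(it)=\re G(it)=-\sum_k\frac{m_kx_k}{x_k^2+t^2}.
\]
Integration shows that $\sum m_k\arctan(t/x_k)$ is bounded, and again $\sum|m_k|<\infty$.

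Thus there are finitely many $x_k$. Since $G(it)\to0$, it follows that $G(z)=\sum m_k/(z-x_k)$, and $g$ is rational.
\end{proof}

\section{Proof of Theorem \ref{thm1}: first steps}

Let $f$ satisfy the hypotheses, and set
\begin{equation}\label{defs}
E=\frac f{f''},\quad L=\frac{f'}f,\quad M=\frac{f''}{f'},\quad h=\frac1L .
\end{equation}
Then $E$ is real entire, and
\begin{equation}\label{ids}
M=L+\frac{L'}L,\qquad \frac1E=LM,\qquad h'=1-\frac{h^2}E .
\end{equation}
By Lemma \ref{lemlocal}, $E$ has double zeros at the poles and multiple zeros of $f$, and its other zeros are simple and are zeros of $f$. In particular all zeros of $E$ are real.

A \emph{gap} will mean a component of the set obtained by deleting from $\R$ the zeros and poles of $f$. On a gap $E$ has no zeros and $|f|''=|f|/E$. Thus $|f|$ is strictly convex there if $E>0$, and strictly concave if $E<0$.

\begin{lem}\label{lemgap}
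Let $I$ be a gap.\\
(a) $L$ has at most one zero in $I$. It has one if the ends of $I$ are both zeros or both poles of $f$, and none if $|f|$ tends to $0$ at one end and to $\infty$ at the other.\\
(b) If an end of $I$ is a pole of $f$ then $E>0$ on $I$.\\
(c) If an end of $I$ is a zero of $f$, and $f$ is bounded on $I$, then $E<0$ on $I$.
\end{lem}

\begin{proof}
By strict convexity or concavity, a point of $I$ is a zero of $L$ precisely when $|f|$ has a global extremum on $I$ there, and there is at most one such point. This gives (a), while (b) follows from (\ref{local}). Finally, if $|f|$ is convex on $I$ and vanishes at the end $a$, then $|f(x)/(x-a)|$ increases as $x$ moves away from $a$. The other end is then a pole or $\pm\infty$, and in both cases $f$ is unbounded on $I$.
\end{proof}

\begin{lem}\label{leminterlace}
Each of $L$ and $M$ has only real simple zeros and poles, and has a pole between any two of its zeros.
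\end{lem}

\begin{proof}
The poles are clearly real and simple. A zero of $L$ lies in a gap, and $L'=1/E\ne0$ there. By Lemma \ref{lemgap}(a), distinct zeros lie in distinct gaps, and so are separated by a pole of $L$.

A zero of $M$ is a zero of $f''$ but not of $f'$. By Lemma \ref{lemlocal} it is a simple zero of both $f$ and $f''$. Between two such points Rolle's theorem gives a pole of $f$ or a zero of $f'$, and either is a pole of $M$.
\end{proof}

\section{The case where $f$ is a rational function}

\begin{prop}\label{proprat}
If $f$ is rational then one of the conclusions (v) to (ix) holds.
\end{prop}

To prove this, let $d$ be the integer such that $z^{-d}f(z)$ has a finite non-zero limit at infinity. Note that $E$ is now a polynomial.

\subsection{The case where $d\ne0,1$}

Here $E(z)\sim z^2/(d(d-1))$ at infinity, so after a real linear change of variable $d(d-1)E(z)$ is $z^2$ or $z(z-1)$. In the first case $f(z)=Az^d+Bz^{1-d}$. Since $|2d-1|\ge3$ and $f$ has only real zeros, $AB=0$ and (v) holds. In the second case $f$ has no poles, so $d\ge2$ and $f$ solves (\ref{de2}) with $n=d$. Lemmas \ref{lemlocal} and \ref{lemsolutions} then give (vi).

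\subsection{The case where $d=0$ or $d=1$}

Since $f''\not\equiv0$, the function $f$ has at least one pole and at least one zero. Let $\ell$ be the polynomial part of $f$, which is real and of degree $d$. Then there exist $c\ne0$ and $s\ge d+1$ with
\begin{equation}\label{sdef}
\frac{f(z)}{\ell(z)}=1+\frac c{z^s}+\ldots\quad\hbox{as $z\to\infty$.}
\end{equation}
Thus $f''=(f-\ell)''$ is asymptotic to a non-zero multiple of $z^{d-s-2}$, and $\deg E=s+2$.

Let $\nu(x)$ be the number of zeros minus the number of poles of $f/\ell$ in $(-\infty,x]$, counting multiplicities. This step function has compact support and is not identically zero.

\begin{lem}\label{lemsign}
There exists $x_0\in\R$ such that $(x-x_0)\nu(x)$ does not change sign.
\end{lem}

\begin{proof}
Let $N$ be the number of distinct zeros and poles of $f$. Then $L$ has $N$ poles and there are $N+1$ gaps.

Suppose first that $d=1$. Since $L(z)\sim1/z$ at infinity, $L$ has $N-1$ zeros, all real and simple. Hence exactly two gaps contain no zero of $L$. Because $f(\infty)=\infty$, Lemma \ref{lemgap}(a) shows that each maximal run of zeros of $f$, not separated by poles, has such a gap on either side. So there is only one run.

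Consequently the function $\mu$, defined like $\nu$ but for $f$ itself, is first non-increasing, then non-decreasing, then non-increasing. It is integer-valued, starts at $0$ and ends at $1$. Thus there is an $x_0$ with $\mu\le0$ to its left and $\mu\ge1$ to its right. As $\mu-1\le\nu\le\mu$, this $x_0$ has the required property.

Now suppose that $d=0$. Let $f$ have $p$ distinct poles, and let $j\in\{0,1,2\}$ be the number of unbounded gaps which end at a zero of $f$. The other $2-j$ unbounded gaps end at poles, so at most $2p-2+j$ of the $N-1$ bounded gaps join a zero to a pole. Each remaining bounded gap contains a zero of $L$. But $L$ has $N-1-s$ zeros, by (\ref{sdef}). Hence $s\le2p-2+j$, that is,
\[
\deg E\le2p+j .
\]
On the other hand, $E$ has a double zero at each pole of $f$. Also, by Lemma \ref{lemgap}(b) and (c), $E$ changes sign between each of the $j$ unbounded gaps above and the nearest pole. These $2p+j$ zeros must be all the zeros of $E$. Therefore $f$ has only simple zeros, and $E\ge0$ between the first and last poles. By Lemma \ref{lemgap}(c), $f$ has at most one zero between consecutive poles.

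If $\nu\ge0$ everywhere, take $x_0$ to the right of its support. Otherwise let $x_0$ be the first point at which $\nu<0$, which is a pole. The function $\nu$ rises by at most $1$ between consecutive poles and falls by at least $1$ at each pole, while beyond the last pole it is non-decreasing with final value $0$. Thus $\nu\le0$ on $[x_0,+\infty)$, as required.
\end{proof}

For large $z$, integration by parts gives
\[
\log\frac{f(z)}{\ell(z)}=\int_\R\log\left(1-\frac xz\right)d\nu(x)=\int_\R\frac{\nu(x)}{z-x}\,dx
=\sum_{k=0}^\infty\frac1{z^{k+1}}\int_\R x^k\nu(x)\,dx .
\]
By Lemma \ref{lemsign}, $\int(x-x_0)\nu(x)\,dx\ne0$, so the first two coefficients do not both vanish. Hence $s\le2$, and $E$ has degree $3$ or $4$.

After a real linear change of variable, $f$ has a pole at $0$, of order $n$ say, and $E(1)=0$. By (\ref{local}), $n(n+1)E(z)$ is then either $z^2(1-z)$ or $z^2(1-z)(1-z/K)$ with $K\in\R\setminus\{0\}$. Thus $f$ solves (\ref{de4}) or (\ref{de3}), and Lemmas \ref{lemlocal} and \ref{lemsolutions} give (viii) or (vii), except when $K=1$.

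If $K=1$ then (\ref{de3}) is invariant under $z\mapsto1-z$, and so
\[
f(z)=A\,\frac{(z-1)^{n+1}}{z^n}+B\,\frac{z^{n+1}}{(z-1)^n},
\]
with $A\ne0$ because $0$ is a pole. If $B\ne0$ then $f$ vanishes wherever $(1-1/z)^{2n+1}=-B/A$, and this equation has non-real roots. Hence $B=0$ and (ix) holds. Proposition \ref{proprat} is proved. \hfill$\Box$

\section{Completion of the proof in the transcendental case}

Let $f$ be transcendental, and translate so that $f(0)$ and $f'(0)$ are finite and non-zero. Then so are $E(0)$, $L(0)$ and $M(0)$. By (\ref{ids}), Lemma \ref{lemgrowth} applies to $h$, and so $E$, $L$ and $M$ belong to the field $\mathcal N$. Lemmas \ref{lemfactor} and \ref{leminterlace} give
\begin{equation}\label{facts}
L=\frac{\psi_1}{\phi_1},\qquad M=\frac{\psi_2}{\phi_2},\qquad \psi_1,\psi_2\in\mathcal R .
\end{equation}
Here $\phi_1,\phi_2\in\mathcal N$, so Lemma \ref{lemproduct} applies to each of $\phi_1$, $\phi_2$ and $E$. Moreover, (\ref{pick}) and (\ref{ids}) show that
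\begin{equation}\label{ML}
M=L-\frac{\phi_1'}{\phi_1}+O\left(\frac1{|z|}\right)
\end{equation}
as $z\to\infty$ on any non-real ray from $0$. The next two propositions complete the proof of Theorem \ref{thm1}.

\begin{prop}
If $\phi_1$ has finitely many zeros then (i), (ii) or (iv) holds.
\end{prop}

\begin{proof}
Write $\phi_1(z)=e^{bz}q(z)$ as in Lemma \ref{lemproduct}(a). On each non-real ray from $0$,
\begin{equation}\label{rays}
\log|L(z)|=-b\re z+O(\log|z|),\qquad M(z)=L(z)-b+o(1).
\end{equation}
Suppose that $b\ne0$, and let $z\to\infty$ with $\arg z=\pi/4$. Then $\log|L(z)L(-z)|=O(\log|z|)$, while one of $M(\pm z)$ tends to $-b$ and the other grows exponentially. Since $E=1/(LM)$, this gives $E(z)E(-z)\to0$, contrary to Lemma \ref{lemproduct}(c). Thus $b=0$ and $\phi_1$ is a polynomial.

Suppose next that $E$ has infinitely many zeros. Then (\ref{ids}), (\ref{rays}) and Lemma \ref{lemproduct}(b) give, successively,
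\[
h'(it)=1+O(t^{-2}),\qquad h(it)=it+O(1),\qquad L(it)=\frac1{it}+O(t^{-2}).
\]
In particular $\arg f(it)$, whose derivative is $\re L(it)$, is bounded. Lemmas \ref{lemfactor} and \ref{lemrational} now make $f$ rational, a contradiction.

Hence $E$ is a polynomial multiplied by $e^{cz}$, with $c$ real. By (\ref{rays}), $1/E=LM$ has at most polynomial growth on each non-real ray, and so $c=0$. Thus $E$ is a polynomial and $f$ has finitely many poles. If $\deg E\ge2$ then the vector $V=(f,zf')$ satisfies $\|V'\|=O(\|V\|/|z|)$ as $z\to\infty$. Radial integration then shows that $f$ has polynomial growth and is rational. Therefore $\deg E\le1$.

After a real linear change of variable, $f$ solves $y''=-y$, $y''=y$ or (\ref{de1}). The first equation gives (i). The second gives (ii), since $Ae^z+Be^{-z}$ has non-real zeros when $AB\ne0$. The third gives (iv), by Lemmas \ref{lemlocal} and \ref{lemsolutions}.
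\end{proof}

\begin{prop}
If $\phi_1$ has infinitely many zeros then (iii) holds.
\end{prop}

\begin{proof}
Lemma \ref{lemproduct}(b), combined with (\ref{pick}), (\ref{facts}) and (\ref{ML}), gives
\begin{equation}\label{axis}
L(it)=O(t^{-2}),\qquad t\im M(it)\to+\infty .
\end{equation}
The first estimate shows that $f(it)$ has a finite non-zero limit. The second shows that $\phi_2(it)=\psi_2(it)/M(it)$ has at most polynomial growth and bounded argument. By Lemma \ref{lemproduct}(b) and (a), $\phi_2$ is a polynomial. Hence $M'(it)/M(it)=O(1/t)$, and by Lemma \ref{lemfactor} $M$ has an expansion (\ref{pf}) whose residues change sign finitely often.

The aim is now to apply Lemma \ref{lemrational} to
\[
S=Ef'=\frac fM,\qquad\hbox{for which}\qquad \frac{S'}S=\frac{E'}E+M=L-\frac{M'}M .
\]
The first formula for $S'/S$ shows that it has an expansion (\ref{pf}), and the second that $S'(it)/S(it)=O(1/t)$. Further, (\ref{axis}) gives
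\begin{equation}\label{Sest}
\arg S(it)=O(1),\qquad S(it)=o(t).
\end{equation}

It remains to check that on each half of the real axis $S$ has finitely many poles or finitely many zeros. Consider the positive half, the other being treated in the same way. If $S$ has infinitely many poles there, then so has $f$. The residues of $M$ are negative at poles of $f$ and positive at zeros of $f'$, so $f'$ has no large positive zeros. By Lemma \ref{lemgap}(a) and (b), every gap sufficiently far to the right has a pole at one end, and $E(x)\ge0$ for large $x$. Large positive zeros of $E$ are therefore double and, not being zeros of $f'$, are poles of $f$. But near a pole $a$ of $f$ of order $n$,
\begin{equation}\label{Spole}
S(z)\sim C(z-a)^{1-n},\qquad C\ne0 .
\end{equation}
Thus $S=Ef'$ has no large positive zeros, as required, and Lemma \ref{lemrational} shows that $S$ is rational.

Since $S$ vanishes at every zero of $f'$, these zeros are finite in number. If $f$ had finitely many poles then Rolle's theorem would leave it finitely many zeros, whereas every zero of $\phi_1$ is a pole of $L$. So $f$ has infinitely many poles, and by (\ref{Spole}) all but finitely many are simple.

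At a simple pole $a$ of $f$, with residue $\rho$, both $S$ and $f''-2\rho(z-a)^{-3}$ are analytic, and so $Sf''$ has residue $\rho S''(a)$. This residue is $0$, because
\[
Sf''=ff'=(f^2/2)' .
\]
Hence the rational function $S''$ vanishes identically, and by (\ref{Sest}) $S$ is a non-zero real constant. Integration gives $2Sf'=f^2+c$ with $c\in\R$.

Let $a$ be a pole of $f$, and put $w=(z-a)/(2S)$ and $\kappa=|c|^{1/2}$. Solving for $1/f$, which vanishes at $a$, shows that $f$ equals $-\kappa\cot\kappa w$, $-1/w$ or $-\kappa\coth\kappa w$, according as $c>0$, $c=0$ or $c<0$. Only the first of these has more than one real pole, and it gives (iii).
\end{proof}

\end{document}
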